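# A short proof of the trace-norm limit from the semi-relativistic Hartree equation to the relativistic Vlasov equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the Leopold–Saffirio theorem on the semiclassical limit of the semi-relativistic Hartree equation with singular interactions, including the Coulomb and gravitational ones. We cut the Weyl operator into pieces of spatial width $\varepsilon$ and subtract a constant from the potential on each piece. The singular commutator estimate then follows from the fact that a product of two Hilbert–Schmidt operators is trace class. The proof needs less regularity than the original. Under the original hypotheses it also improves the dynamical error from $\varepsilon$ to $\varepsilon^2$.

## 1. Introduction

### 1.1 Setting

Let $d\in\{2,3\}$, $-1<a\le d-2$, $\gamma\in\mathbb R$ and $0<\varepsilon\le1$. Put $K(x)=\gamma|x|^{-a}$ if $a\neq0$, and $K(x)=\gamma\ln|x|$ if $a=0$. Write $\langle x\rangle=\sqrt{1+|x|^2}$ and $T=\sqrt{1-\varepsilon^2\Delta}$. On an interval $I=[0,t_*)$, with $t_*\le\infty$, we compare solutions of

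$$i\varepsilon\,\partial_t\omega=[T+K*\rho_\omega,\ \omega],\tag{H}$$

$$\partial_tf+\frac{v}{\langle v\rangle}\cdot\nabla_xf-(\nabla K*\rho_f)\cdot\nabla_vf=0 .\tag{V}$$

Here $\rho_f=\int f\,dv$. The density of a trace class operator $A$ is defined by $\int\phi\,\rho_A=\operatorname{Tr}(\phi A)$ for $\phi\in L^\infty$, so that $\|\rho_A\|_{L^1}\le\|A\|_{\rm tr}$.

The normalized Weyl quantization $Qf$ is the operator with kernel

$$Qf(x,y)=\int f\Big(\frac{x+y}2,v\Big)e^{iv\cdot(x-y)/\varepsilon}\,dv .$$

We estimate

$$\delta(t)=\|\omega_t-Qf_t\|_{\rm tr}.$$

In the notation of [1], $N=\varepsilon^{-d}$, $\omega_{N,t}=N\omega_t$, $\widetilde W_{N,t}=f_t$ and $\widetilde\omega_{N,t}=NQf_t$. The distance estimated there is therefore $N\delta(t)$.

For functions of $z\in\mathbb R^{2d}$, let $\|f\|_{H^s_m}^2=\sum_{|\alpha|\le s}\|\langle z\rangle^m\partial^\alpha f\|_{L^2}^2$. Set $\nu=4+a-d$. Constants $C$ depend only on $d$ and $a$.

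### 1.2 Previous results

Aki, Markowich and Sparber [5] proved weak convergence from (H) to (V), without a rate, for $d=3$ and $a=1$. Dietler, Rademacher and Schlein [3] obtained a trace-norm rate for regular potentials, following Benedikter, Porta, Saffirio and Schlein [4]. For singular potentials, the best result I know is the following.

**Theorem A** (Leopold–Saffirio [1, Theorem 1.1]). *Let $a>\max\{\frac d2-2,-1\}$. Let $\sigma=4+n$, where $n$ is an even integer with $n\ge\frac{d(a+1)}{d-(a+1)}$.*

*Let $\omega$ solve* (H) *with $\operatorname{Tr}\omega_0=1$ and $0\le N\omega_0\le1$. Assume that $x\omega_0x$ is trace class if $a\le0$, and that $(1-\Delta)^{1/4}\omega_0(1-\Delta)^{1/4}$ is trace class if $a>0$. Let $f\ge0$ solve* (V)*, with*

$$f\in L^\infty_{\rm loc}(I;W^{3,\infty}\cap H^{\sigma+1}_\sigma),\qquad \rho_f\in L^\infty_{\rm loc}(I;L^1\cap H^\nu).$$

*Then*

$$\delta(t)\le(\delta(0)+\varepsilon)\Big[c(t)+\int_0^tc(s)\lambda(s)e^{\int_s^t\lambda(\tau)d\tau}\,ds\Big],\tag{1}$$

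*where*

$$\lambda(t)=C|\gamma|\,\|\nabla_vf_t\|_{W^{2,\infty}\cap H^\sigma_\sigma},\qquad c(t)=1+C(1+|\gamma|)\int_0^t\big(1+\|\rho_{f_s}\|_{L^1\cap H^\nu}\big)\|f_s\|_{H^\sigma_\sigma}\,ds .$$

The proof in [1] imports four estimates. The first three are due to Lafleche and Saffirio [2], and the fourth is adapted from [3]:

1. a bound for $[K(\cdot-w),A]$ in terms of $L^p$ norms of the density of the operator $|[x,A]|$;
2. a bound for those norms, based on quantum kinetic interpolation inequalities and a Calderón–Vaillancourt theorem;
3. a bound for the potential remainder;
4. a separate bound for the kinetic remainder.

The recent magnetic extension of [2] by Chong and You [6] also follows the strategy of [2].

### 1.3 What is new

The main contribution is a proof of Theorem A that uses none of these four results. A direct localization argument (Section 2) replaces the first two, and the operator $|[x,A]|$ never appears. A single Taylor formula (Section 3) replaces the last two. The proof gives the following stronger statement.

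**Theorem B.** *Let $-1<a\le d-2$ and $j\in\{1,2\}$. Let $\omega$ solve* (H)*, and let $f\in L^\infty_{\rm loc}(I;H^{5+j}_4)$ solve* (V)*. Put*

$$\ell(t)=C|\gamma|\,\|f_t\|_{H^6_4},\qquad r_j(t)=C\big(1+|\gamma|\,\|\rho_{f_t}\|_{L^1\cap H^{\nu+j-1}}\big)\|f_t\|_{H^{5+j}_4}.$$

*These functions are locally bounded, and*

$$\delta(t)\le\delta(0)+\int_0^t\big(\ell(s)\delta(s)+\varepsilon^jr_j(s)\big)\,ds.\tag{2}$$

*In particular, $\delta(t)\le\big(\delta(0)+\varepsilon^j\int_0^tr_j\big)\exp\int_0^t\ell$.*

For the three-dimensional Coulomb potential, the rate $\varepsilon$ thus requires $H^6_4$ in place of $W^{3,\infty}\cap H^{11}_{10}$. The restriction $a>\frac d2-2$ and the spatial moment assumption on $\omega_0$ are not needed.

Since $\sigma\ge6$, the case $j=2$ applies under the hypotheses of Theorem A, so the error generated by the dynamics is $O(\varepsilon^2)$. In non-relativistic settings, higher-order approximations are known for regular potentials [7, 8, 9]. Hadama and Hong [10] obtain the rate $\varepsilon^2$ in $L^2$ for small data and $1<a<5/3$. I do not know an earlier trace-norm bound of this order for the Coulomb potential.

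**Credit for the methods.** The Duhamel–Grönwall comparison comes from [4, 3], and its reduction to a commutator with $K(\cdot-w)$ is as in [2]. Cutting an operator into cells to bound its trace norm goes back to Birman and Solomyak (see [11, Chapter 4]). Bounding commutators by local oscillations is familiar from harmonic analysis [12]. Expansion in plane waves is standard in this subject [4], and Section 4 uses a regularization in the style of Friedrichs and DiPerna–Lions [13].

### 1.4 Meaning of the equations

As in Theorem A, the two solutions are given. We do not revisit the separate existence results of [1].

Let $K_0$ be $K$ with $|x|$ replaced by $\max\{|x|,1\}$. Then $K_0$ is Lipschitz and $K-K_0\in L^2$. Additive constants do not affect commutators, so we may normalize

$$K*\rho(x)=\int\big(K(x-w)-K_0(w)\big)\rho(w)\,dw .$$

This is defined for every $\rho\in L^1$, and

$$\|\langle x\rangle^{-3}K*\rho\|_{L^2}\le C|\gamma|\,\|\rho\|_{L^1}.\tag{3}$$

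Thus $H=T+K*\rho$ maps the Schwartz space $\mathcal S$ into $L^2$. For real $\rho$, we read $[H,A]$ as the form $\langle H\phi,A\psi\rangle-\langle\phi,AH\psi\rangle$ on $\mathcal S$. Operator equations are identities of such forms, integrated in time.

A *solution of* (H) is a self-adjoint, weakly continuous family that is locally bounded in trace norm and satisfies (H) in this sense. For $a>0$, solutions are taken in the energy class, as in [1]: $(1-\Delta)^{1/4}\omega_t(1-\Delta)^{1/4}$ is locally bounded in trace norm.

A *solution of* (V) is a real distributional solution. By Cauchy–Schwarz,

$$\|\rho_f\|_{L^1\cap H^s}\le C\|f\|_{H^s_4}\qquad(s=0,\dots,6).\tag{4}$$

In Theorem B the force $\nabla K*\rho_f$ is therefore bounded, and $t\mapsto f_t$ is locally Lipschitz in $L^2$. By Plancherel, $Q$ is a multiple of an isometry from $L^2$ to the Hilbert–Schmidt class, so we may apply it to (V).

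## 2. The singular commutator

**Proposition 1.** *For $f\in H^4_4$ we have $\rho_{Qf}=\rho_f$ and*

$$\|Qf\|_{\rm tr}\le C\|f\|_{H^4_4}.\tag{5}$$

*For $f\in H^6_4$ and $\rho\in L^1$,*

$$\|[K*\rho,Qf]\|_{\rm tr}\le C|\gamma|\,\varepsilon\,\|\rho\|_{L^1}\|f\|_{H^6_4}.\tag{6}$$

*Proof.* By density and (4), we may assume that $f$ is a Schwartz function. Then $\rho_{Qf}(x)=Qf(x,x)=\rho_f(x)$.

**Step 1: an estimate without $\varepsilon$.** Let $u$ be a multiplication operator, let $B$ be an operator with kernel $B(x,y)$, and let $m\in\{2,3\}$. We claim that

$$\|uB\|_{\rm tr}+\|Bu\|_{\rm tr}\le C\|\langle x\rangle^{-m}u\|_{L^2}\,\|B\|_{H^2_m},\tag{7}$$

where the last norm is that of the kernel. Indeed,

$$uB=\big(u\langle x\rangle^{-m}(1-\Delta)^{-1}\big)\big((1-\Delta)\langle x\rangle^mB\big).$$

The first factor has Hilbert–Schmidt norm $C\|\langle x\rangle^{-m}u\|_{L^2}$, because $\langle\xi\rangle^{-2}\in L^2(\mathbb R^d)$ for $d\le3$. The second has Hilbert–Schmidt norm at most $C\|B\|_{H^2_m}$. Taking adjoints gives the bound for $Bu$.

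**Step 2: cut and rescale.** Fix a smooth $\chi\ge0$, supported in the unit ball, with $\int\chi=1$. Then

$$Qf=\int A_q\,dq,\qquad A_q(x,y)=\varepsilon^{-d}\chi\Big(\frac{(x+y)/2-q}{\varepsilon}\Big)Qf(x,y).$$

Conjugation by the unitary map $\psi\mapsto\varepsilon^{d/2}\psi(q+\varepsilon\,\cdot)$ turns $A_q$ into the operator with kernel

$$B_q(x,y)=\chi(X)\int f(q+\varepsilon X,v)\,e^{iv\cdot\eta}\,dv,\qquad X=\frac{x+y}2,\quad\eta=x-y.$$

Put

$$b_m(q)=\|B_q\|_{H^2_m},\qquad h_m(x)^2=\sum_{|\alpha|\le m+2}\int\langle v\rangle^4|\partial_{x,v}^\alpha f(x,v)|^2\,dv .$$

On the support of $B_q$ we have $\langle(x,y)\rangle\le C\langle\eta\rangle$. An $X$-derivative falls on $\chi$, or on $f$ with a factor $\varepsilon\le1$. An $\eta$-derivative produces a factor $v$, and a factor $\eta$ becomes a $v$-derivative. Plancherel's theorem in $\eta$ therefore gives

$$b_m(q)^2\le C\int_{|X|\le1}h_m(q+\varepsilon X)^2\,dX .$$

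By Cauchy–Schwarz and $\langle q\rangle\le2\langle q+\varepsilon X\rangle$, it follows that

$$\|b_m\|_{L^1}\le C\|\langle q\rangle^2b_m\|_{L^2}\le C\|\langle x\rangle^2h_m\|_{L^2}\le C\|f\|_{H^{m+2}_4}.\tag{8}$$

Minkowski's inequality, the embedding $H^1(\mathbb R^d)\subset L^6$ and the bound $h_3+|\nabla h_3|\le Ch_4$ give

$$\|b_3\|_{L^6}\le C\|h_3\|_{L^6}\le C\|h_4\|_{L^2}\le C\|f\|_{H^6_4}.\tag{9}$$

Taking $u=1$ and $m=2$ in (7) yields $\|Qf\|_{\rm tr}\le\int\|B_q\|_{\rm tr}\,dq\le C\|b_2\|_{L^1}$. With (8), this proves (5).

**Step 3: subtract a constant.** For $x,y\ne0$,

$$|K(x)-K(y)|\le|\gamma|\,|x-y|\,(|x||y|)^{-(a+1)/2}.\tag{10}$$

To see this, write $|x|=re^s$ and $|y|=re^{-s}$. The left side equals $2|\gamma|r^{-a}|\sinh(as)|$, or $2|\gamma||s|$ if $a=0$. Since $|a|\le1$, it is at most

$$2|\gamma|r^{-a}|\sinh s|=|\gamma|r^{-a-1}\big||x|-|y|\big|.$$

Fix $w\in\mathbb R^d$. Constants commute with $B_q$. Hence, for $q\ne w$, the commutator $[K(\cdot-w),A_q]$ is unitarily equivalent to $[u_q,B_q]$, where

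$$u_q(x)=K(q-w+\varepsilon x)-K(q-w).$$

Put $g(q)=|q-w|^{-a-1}$ and $G(q)=\int\langle x\rangle^{-4}g(q+\varepsilon x)\,dx$. By (10),

$$\|\langle x\rangle^{-3}u_q\|_{L^2}\le|\gamma|\varepsilon\sqrt{g(q)G(q)}\le|\gamma|\varepsilon\,\big(g(q)+G(q)\big).$$

Since $0<a+1\le d-1<5d/6$, we have $g\in L^{6/5}+L^\infty$. The function $G$ is a fixed multiple of an average of translates of $g$. Both are therefore bounded in $L^{6/5}+L^\infty$, uniformly in $w$ and $\varepsilon$. Now (7) with $m=3$, Hölder's inequality, (8) and (9) give

$$\|[K(\cdot-w),Qf]\|_{\rm tr}\le C|\gamma|\varepsilon\int(g+G)\,b_3\,dq\le C|\gamma|\varepsilon\,\|b_3\|_{L^1\cap L^6}\le C|\gamma|\varepsilon\,\|f\|_{H^6_4}.$$

Integrating against $|\rho(w)|\,dw$ proves (6). ∎

## 3. One estimate for both remainders

For a function $V$ with bounded gradient, define

$$R(V,f)=[V,Qf]-i\varepsilon\,Q(\nabla V\cdot\nabla_vf),\qquad M_k(V)=\sum_{|\alpha|=k}\|\widehat{\partial^\alpha V}\|_{L^1}.$$

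The Fourier transform is normalized by $u(x)=\int\hat u(\xi)e^{i\xi\cdot x}d\xi$.

**Lemma 2.** *For $k\in\{2,3\}$,*

$$\|R(V,f)\|_{\rm tr}\le C\varepsilon^kM_k(V)\,\|f\|_{H^{k+4}_4}.\tag{11}$$

*Moreover,*

$$M_k(K*\rho)\le C|\gamma|\,\|\rho\|_{L^1\cap H^{\nu+k-2}},\qquad M_k(\langle\cdot\rangle)\le C.\tag{12}$$

*Proof.* Integration by parts in $v$ gives

$$(x-y)^\alpha Qf(x,y)=(i\varepsilon)^{|\alpha|}Q(\partial_v^\alpha f)(x,y).\tag{13}$$

Put $\varphi(s)=V\big((\tfrac12+s)x+(\tfrac12-s)y\big)$. By (13), the kernel of $R(V,f)$ is $Qf(x,y)$ multiplied by

$$\varphi(\tfrac12)-\varphi(-\tfrac12)-\varphi'(0)=\int_{-1/2}^{1/2}\kappa_k(s)\,\varphi^{(k)}(s)\,ds .$$

This is Taylor's formula, with $\kappa_2(s)=\operatorname{sgn}(s)(\frac12-|s|)$ and $\kappa_3(s)=\frac12(\frac12-|s|)^2$. For $k=3$, the two terms containing $\varphi''(0)$ cancel.

Writing each $\partial^\alpha V$ as a Fourier integral and using (13) again, we obtain

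$$R(V,f)=(i\varepsilon)^k\sum_{|\alpha|=k}\frac{k!}{\alpha!}\int_{-1/2}^{1/2}\!\int\kappa_k(s)\,\widehat{\partial^\alpha V}(\xi)\;e^{i(\frac12+s)\xi\cdot x}\,Q(\partial_v^\alpha f)\,e^{i(\frac12-s)\xi\cdot x}\,d\xi\,ds .$$

The exponentials act as unitary multiplication operators, so (5) proves (11).

Next, $\nabla K$ is a multiple of $\gamma x|x|^{-a-2}$. Since $0<a+1<d$, its Fourier transform is a multiple of $\gamma\xi|\xi|^{a-d}$ [14, Chapter III, §3]. Hence

$$M_k(K*\rho)\le C|\gamma|\int|\xi|^{k+a-d}|\hat\rho(\xi)|\,d\xi .$$

The integral over $|\xi|\le1$ is at most $C\|\rho\|_{L^1}$. On $|\xi|>1$, write $|\xi|^{k+a-d}=|\xi|^{-2}|\xi|^{\nu+k-2}$ and apply Cauchy–Schwarz. This proves the first bound in (12).

Finally, $\nabla\langle x\rangle=\pi^{-1/2}\int_0^\infty x\,e^{-s(1+|x|^2)}s^{-1/2}ds$. Thus, for $|\alpha|=k$,

$$\partial^\alpha\langle x\rangle=-\frac1{2\sqrt\pi}\int_0^\infty\partial^\alpha\big(e^{-s|x|^2}\big)\,e^{-s}s^{-3/2}\,ds .$$

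By scaling, $M_k(e^{-s|\cdot|^2})=Cs^{k/2}$. Therefore $M_k(\langle\cdot\rangle)\le C\int_0^\infty e^{-s}s^{(k-3)/2}ds<\infty$. ∎

The kinetic remainder is the case $V=\langle\cdot\rangle$, with position and momentum exchanged. Let

$$\mathcal F\psi(p)=(2\pi\varepsilon)^{-d/2}\int e^{-ip\cdot x/\varepsilon}\psi(x)\,dx,\qquad f^\sharp(x,v)=f(-v,x).$$

The operator $\mathcal F$ is unitary, and $\mathcal FT\mathcal F^*$ is multiplication by $\langle\cdot\rangle$. The kernel of $\mathcal F(Qf)\mathcal F^*$ is

$$\int f\Big(X,\frac{p+p'}2\Big)e^{-iX\cdot(p-p')/\varepsilon}\,dX=Q(f^\sharp)(p,p').$$

Since $\nabla_v(f^\sharp)=-(\nabla_xf)^\sharp$, it follows that

$$[T,Qf]+i\varepsilon\,Q\Big(\frac v{\langle v\rangle}\cdot\nabla_xf\Big)=\mathcal F^*R(\langle\cdot\rangle,f^\sharp)\,\mathcal F.\tag{14}$$

The functions $f^\sharp$ and $f$ have the same $H^s_m$ norms.

## 4. Duhamel's inequality

The next lemma is the usual Duhamel bound. It needs an argument because the Hartree potential can be unbounded when $a\le0$.

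**Lemma 3.** *Let $\omega$ solve* (H)*, and put $V_t=K*\rho_{\omega_t}$. Let $D_t$ be weakly continuous and locally bounded in trace norm. Suppose that $i\varepsilon\partial_tD=[T+V_t,D]+S_t$, where $S$ is locally integrable in trace norm. Then*

$$\|D_t\|_{\rm tr}\le\|D_0\|_{\rm tr}+\frac1\varepsilon\int_0^t\|S_s\|_{\rm tr}\,ds.\tag{15}$$

*Proof.* **Bounded potentials.** First let $V_t$ be any real potential that is bounded, locally uniformly in time. The group $e^{itT/\varepsilon}$ acts smoothly on $\mathcal S$, so we may conjugate the equation by it. This removes $T$ and leaves a bounded self-adjoint generator, whose Dyson series is a unitary propagator. Conjugating by that propagator leaves only the source term. Unitary invariance of the trace norm gives (15).

This covers $a>0$. Indeed, Kato's inequality gives

$$|x-w|^{-a}\le1+|x-w|^{-1}\le C(1-\Delta)^{1/2}$$

uniformly in $w$, so $V_t$ is bounded for solutions in the energy class.

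**The case $a\le0$.** Let $J$ be convolution with $\chi_L=L^d\chi(L\,\cdot)$. Let $\theta_L=\theta(\cdot/L)$, where $\theta\in C_c^\infty$, $0\le\theta\le1$ and $\theta(0)=1$. The contractions $P=\theta_LJ$ and $P^*$ preserve $\mathcal S$ and tend strongly to $1$ as $L\to\infty$.

Let $W_t=\chi_L*V_t$ on $\operatorname{supp}\theta_L$, and $W_t=0$ elsewhere. For fixed $L$, this potential is bounded by (3). Define

$$E_t=P(T+V_t)-(T+W_t)P=[\theta_L,T]J+\theta_L(JV_t-W_tJ).$$

We show that the operator norm of $E_t$ tends to zero boundedly.

Since $\|[e^{i\xi\cdot x},T]\|\le\varepsilon|\xi|$, Fourier expansion of $\theta$ gives $\|[\theta_L,T]\|\le C/L$. The second term has kernel $\theta_L(x)\chi_L(x-y)\big(V_t(y)-\chi_L*V_t(x)\big)$. By Cauchy–Schwarz its norm is at most $o_L(V_t)$, where

$$o_L(U)^2=\sup_x\int\chi_L(x-y)\,|U(y)-\chi_L*U(x)|^2\,dy .$$

The seminorm $o_L$ is translation invariant and vanishes on constants. Minkowski's inequality and scaling therefore give

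$$o_L(K*\rho)\le o_L(K)\|\rho\|_{L^1}=L^ao_1(K)\|\rho\|_{L^1}.$$

Here $o_1(K)<\infty$, because $K$ is the sum of an $L^2$ function and a Lipschitz function. As $a\le0$, the bound is uniform in $L\ge1$. For $\rho\in C_c^\infty$, the function $K*\rho$ is Lipschitz, so $o_L(K*\rho)\to0$. By density, the same holds for every $\rho\in L^1$. Thus $\|E_t\|\to0$ for each $t$, with a bound that is locally uniform in $t$.

Testing the equation for $D$ with $P^*\phi$ and $P^*\psi$ gives

$$i\varepsilon\partial_t(PDP^*)=[T+W_t,PDP^*]+PSP^*+EDP^*-PDE^* .$$

The bounded case now yields

$$\|PD_tP^*\|_{\rm tr}\le\|D_0\|_{\rm tr}+\frac1\varepsilon\int_0^t\big(\|S_s\|_{\rm tr}+2\|E_s\|\,\|D_s\|_{\rm tr}\big)\,ds .$$

Let $L\to\infty$ with $\varepsilon$ fixed. Then $PD_tP^*\to D_t$ in trace norm, and dominated convergence gives (15). ∎

## 5. Proofs of the theorems

**Proof of Theorem B.** The functions $\ell$ and $r_j$ are locally bounded by (4), since $\nu+1\le3$.

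Let $D=\omega-Qf$. By Proposition 1, $D$ is locally bounded in trace norm and $\rho_D=\rho_\omega-\rho_f$. Apply $i\varepsilon Q$ to (V), use (14), and subtract the result from (H). This gives

$$i\varepsilon\partial_tD=[T+K*\rho_\omega,D]+S,$$

where

$$S=[K*\rho_D,Qf]+R(K*\rho_f,f)+\mathcal F^*R(\langle\cdot\rangle,f^\sharp)\mathcal F .$$

Bound the first term by (6), using $\|\rho_{D_t}\|_{L^1}\le\delta(t)$. Bound the other two by Lemma 2 with $k=j+1$. We obtain

$$\|S_t\|_{\rm tr}\le\varepsilon\,\ell(t)\delta(t)+\varepsilon^{j+1}r_j(t).$$

Lemma 3 gives (2), and Grönwall's inequality gives the last assertion. ∎

**Proof of Theorem A.** The even integer $n$ is positive, so $\sigma\ge6$ and Theorem B applies with $j=1$. It remains to compare the coefficients.

We have $\operatorname{div}_v(v\langle z\rangle^8)\ge d\langle z\rangle^8$. Integration by parts therefore gives

$$d\,\|\langle z\rangle^4u\|_{L^2}^2\le2\,\|\langle z\rangle^4u\|_{L^2}\,\|\langle z\rangle^5\nabla_vu\|_{L^2}$$

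for $u\in C_c^\infty$, and by density for $u\in H^1_5$. Applying this to $u=\partial^\alpha f_t$ with $|\alpha|\le6$ shows that

$$\|f_t\|_{H^6_4}\le C\|\nabla_vf_t\|_{H^6_5}\le C\|\nabla_vf_t\|_{H^\sigma_\sigma}.$$

Hence, with a large enough constant in Theorem A, $\ell\le\lambda$ and $1+\int_0^tr_1\le c(t)$. Inequality (2) then implies

$$\delta(t)\le(\delta(0)+\varepsilon)\,c(t)+\int_0^t\lambda(s)\delta(s)\,ds .$$

The integral form of Grönwall's inequality gives (1). Multiplied by $N$, this is the estimate of [1, Theorem 1.1]. ∎
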